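# Proof of vortex glass order in a short-range gauge glass model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a nearest-neighbor XY model with independent, uniformly distributed random phases has vortex glass order at positive temperature in every dimension $d\ge3$, and has none in $d=2$. The model is a gauge glass in which each grain also carries $q$ internal states, with $q$ large and fixed. An entropy inequality gives a tension to interfaces between two replicas, and a convexity argument then controls their relative spin waves and vortices.

---

A disordered type-II superconductor in a magnetic field has been predicted to form a vortex glass, in which the phase of the condensate freezes into a random pattern [1]. For short-range models with fully random phases, the evidence is numerical. Reger and Young [2] simulated the gauge glass and found $T_c>0$ in $d=4$ and $T_c=0$ in $d=2$. Later simulations give $T_c\simeq0.89$ in $d=4$ and $T_c\simeq0.46$ in $d=3$ [3].

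Rigorously, order is excluded in $d=2$ [4]. It has been proved in $d\ge3$ on the Nishimori line at weak disorder [5], where the ordered phase is a ferromagnet. Ising spin glass order has been proved on a hierarchical lattice [6], but is open for the Edwards–Anderson model on $\mathbb Z^d$ [7]. We know of no proof of vortex glass order in any short-range model with independent uniform phases.

In this paper we give such a proof, in $d=4$ and also in $d=3$. The price is an internal degree of freedom on each grain. We do not prove order in the one-state model simulated in Ref. [2], and we do not compute exponents.

The model lives on the periodic lattice $\Lambda$ with $N=L^d$ sites, where $L$ is a power of 2. Each site has a phase $\phi_x$ and a label $\sigma_x\in\{1,\dots,q\}$. The Hamiltonian is $\mathcal H=-\sum_eX_e$, where for a positively oriented bond $e=(x,y)$

$$X_e=g_e(\sigma_x,\sigma_y)+\lambda J_e(\sigma_x,\sigma_y)\cos\big(\phi_x-\phi_y-A_e(\sigma_x,\sigma_y)\big).\tag1$$

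For every bond and pair of labels, $g$ and the real and imaginary parts of $h=Je^{-iA}$ are independent standard Gaussians. The $A$'s are therefore independent and uniform on $[0,2\pi)$. The model has the $U(1)$ symmetry, frustration and gauge invariance of the gauge glass, and its average current and stiffness vanish as in Ref. [2]. For $q=1$ it is the gauge glass with random amplitudes. The first term is a lattice random energy model, of the kind considered in Ref. [8].

We put $n=\ln q$, $\lambda=n^{-1/4}$ and $\beta=1/T=B\sqrt n$, and study

$$G_L(x,y)=\big[\,|\langle e^{i(\phi_x-\phi_y)}\rangle_T|^2\,\big]_{\rm av}.$$

**Theorem.** *Let $d\ge3$ and $B\ge4$. There is $q_0(d,B)$, bounded on bounded sets of $B$, such that for $q\ge q_0$ and all $x,y$,*

$$\liminf_{L\to\infty}G_L(x,y)\ \ge\ 1-3/B.\tag2$$

*For large $q$ and $B<c(d)$, $G_L$ decays exponentially. In $d=2$, at every $T>0$, $G_L(x,y)\le C(q,T)/\ln(1+|x-y|)$.*

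We first treat $d\ge3$. We show that interfaces between two replicas are rare, Eq. (6). We then cover all defects by well separated boxes, Eq. (14), and show that integrating out the boxes leaves a convex spin-wave energy, Eq. (16).

Throughout, $n$ is large and the constants $c,C$ depend only on $d$ and $B$. The symbols $\mathbb P,\mathbb E$ refer jointly to the disorder and two replicas. Partition functions and densities refer to the uniform probability measure on spins. We write $f(V)$ for the sum of $f$ over a set $V$, and $E(V)$ for the set of bonds inside $V$. A site *agrees* if the replicas have the same label there. We put $\nabla\phi_e=\phi_x-\phi_y$, $z_e=h_e(\sigma_x,\sigma_y)e^{i\nabla\phi_e}$ and $\delta=\phi^1-\phi^2$.

Call the first replica $\alpha$. Local relabelings and rotations preserve the law of the disorder and act transitively on configurations, so we may fix $\alpha$. The disorder then has a law $\nu$ with density $e^{-\beta\mathcal H(\alpha)}/Z$ relative to the Gaussian. Since $\ln Z$ is convex, $\nu$ is more log-concave than the Gaussian. Under either law, a function with Lipschitz constant $\ell$ therefore deviates from its mean by more than $t$ with probability at most [9]

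$$2e^{-t^2/2\ell^2}.\tag3$$

Let $\bar g,\bar h,\bar X$ be the means of $g_e,z_e,X_e$ evaluated at $\alpha$. They do not depend on $e$, and $\bar h$ is real. Let $\kappa$ be the relative entropy per bond of $\nu$ with respect to the Gaussian, so that $\mathbb E\ln Z=(\beta\bar X-\kappa)dN$. We have

$$\mathbb P(x\text{ disagrees})\le1/B,\qquad cn^{1/4}\le\bar h\le2\beta\lambda,\qquad\kappa\ge cn.\tag4$$

Indeed, Gaussian integration by parts gives $\bar g=\beta\,\mathbb P(\text{an end of }e\text{ disagrees})$ and $\lambda\bar g\le\bar h\le2\beta\lambda$. The bound on the maximum of $q^N$ Gaussians gives $\bar g\le\sqrt n$. Choosing labels greedily along a spanning tree, and applying Jensen's inequality to the phases, gives $\mathbb E\ln Z\ge(\beta\sqrt n-n)N$. Hence $\bar g\ge c\sqrt n$. Finally, $\kappa\ge\bar g^2/2$.

The interface tension comes from the following inequality. If $Z_{\mathcal B}$ contains only the bonds in a set $\mathcal B$, then

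$$\mathbb E\ln Z_{\mathcal B}\ge(\beta\bar X-\kappa)|\mathcal B|.\tag5$$

To prove it, note that the images of $\mathcal B$ under translations and permutations of the axes cover all bonds equally often. Shearer's inequality [10] then bounds the relative entropy of the marginal of $\nu$ on $\mathcal B$ by $\kappa|\mathcal B|$. By symmetry, $e^{\beta X(\mathcal B)}/Z_{\mathcal B}$, evaluated at $\alpha$, has Gaussian mean one. So the same relative entropy is at least $\beta\bar X|\mathcal B|-\mathbb E\ln Z_{\mathcal B}$.

A *contour* is the bond boundary $\Gamma$ of a set $U$ such that $U$ and its complement are connected and $|U|\le N/2$. It has *class* $j$ if $2^j\le|\Gamma|<2^{j+1}$. It is *present* if its endpoints all agree on one side and all disagree on the other. Its *type* records which side is $U$.

Any agreeing site $x$ and disagreeing site $y$ are separated by a present contour: remove the agreeing cluster of $x$ and take the component of $y$. Also, $\Gamma$ is visited by a tour of length $C|\Gamma|$. To see this, split $\Gamma$ into components connected through plaquettes. A component of diameter below $L/4$ is itself a boundary, hence all of $\Gamma$. Otherwise each component has at least $cL$ bonds, and they can be joined by paths of length $dL$. It follows also that $U$ lies within distance $C|\Gamma|$ of each bond of $\Gamma$.

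Take $m$ bonds at mutual distances at least $C_12^j$, with $C_1$ a large constant. We claim that the probability that all lie on present contours of class $j$ and of one type is at most

$$\exp\big(-c\sqrt n\,m\,2^{j/4}\big).\tag6$$

From now on $U$ and $\Gamma$ denote the unions over such a family, $s=|\Gamma|$ and $Y=\sqrt n\,m2^{j/4}$.

We use the coarse graining of Fisher, Fröhlich and Spencer [11], in the way introduced by Ding and Zhuang [12]. For one contour and $r$ a power of 2, let $U^{(r)}$ be the union of the dyadic $r$-cubes lying more than half in $U$. For a family, take the union of these sets. Then

$$|U\triangle U^{(r)}|\le Crs,\qquad\#\{U^{(r)}\}\le e^{Csr^{1-d}\ln2r},\qquad U^{(r)}=\emptyset\ \text{ for }r>C2^{j/2}.\tag7$$

The first bound is the isoperimetric inequality in each cube. The same inequality shows that each boundary face of $U^{(r)}$ uses $cr^{d-1}$ nearby bonds of $\Gamma$, which gives the third bound. Listing these faces along the tour and counting their successive displacements gives the second. In particular there are at most $e^{Cs}$ families.

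Call a random set function $Q$ *$\ell$-controlled* if $Q(\emptyset)=0$ and $|Q(V)-Q(V')|$ has the tail (3) with $\ell$ replaced by $\ell|V\triangle V'|^{1/2}$. By (7) and a union bound, except with probability $e^{-Y}$, every family satisfies

$$|Q(U^{(r)})-Q(U^{(2r)})|\le C\ell\sqrt{rs\,(sr^{1-d}\ln2r+Y)}\le C\ell\,n^{1/4}s\,r^{-1/4}.$$

The last step uses $d\ge3$. Summing over scales, except with probability $C(j+1)e^{-Y}$,

$$|Q(U^{(r)})|\le C\ell\,n^{1/4}s\,r^{-1/4}\quad\text{for every family}.\tag8$$

Only unions of $r$-cubes enter this estimate.

Now fix a family. Let $W$ be the agreeing side, either $U$ or its complement, and let $S=\Lambda\setminus W$. Put $\zeta_e=\beta\lambda\max_{a,b}|h_e(a,b)|$, whose mean is $O(n^{3/4})$. Given the disorder and $\alpha$, the probability $\pi$ that the family is present obeys

$$\pi\le e^{\zeta(\Gamma)}Z'_WZ'_S/Z.$$

Here $Z'_W$ is the partition function on $W$ with the labels along $\Gamma$ equal to those of $\alpha$. The factor $Z'_S$ is the partition function on $S$ with the labels along $\Gamma$ different from those of $\alpha$. It includes the boundary fields $g_e(\sigma^\alpha_x,\sigma_y)$, for $x\in W$ and $y\in S$.

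Let $e^{-F(V)}$ be the Gibbs density of $\alpha$ on $V$, given $\alpha$ outside $V$. Restricting the integral that defines $e^{F(W)}$ gives

$$\ln Z'_W\le F(W)+\beta X(E(W))+2\zeta(\Gamma),$$

where $X$ is evaluated at $\alpha$.

The boundary fields in $Z'_S$ do not enter $\mathcal H(\alpha)$. Given all other disorder, their law under $\nu$ is Gaussian times the decreasing function $1/Z$. Moreover $\ln Z'_S$ is increasing and $\beta\sqrt s$-Lipschitz in them. Harris's inequality [13] and (3) therefore give $\ln Z'_S\le\Omega+t$, except with probability $2e^{-t^2/2\beta^2s}$. Here $\Omega$ is the logarithm of the unrestricted partition function on $S$, averaged over fresh Gaussian boundary fields.

Let $\Pi(S)$ be the Gaussian expectation of $\ln Z$ given the disorder on $E(S)$. Apply Jensen's inequality to the free Gibbs measure on $W$ and to the couplings $h$ on $\Gamma$. For every configuration on $W$ the boundary fields are fresh Gaussians, so $\Pi(S)\ge\mathbb E\ln Z_{E(W)}+\Omega$. With (5), we obtain

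$$\ln\pi\le3\zeta(\Gamma)+t+F(W)+\beta X(E(W))+\Pi(S)-(\beta\bar X-\kappa)|E(W)|-\ln Z.\tag9$$

We next replace $F$ by an additive function. For $w\in\Lambda$ and $0\le k\le\log_2L$, let the $k$th grid be the set of sites having some coordinate equal to that of $w$ modulo $2^k$. The grid after the last is empty. Sites on grid $k$ but not on grid $k+1$ have *level* $k$. They lie in *cells*, the components of the complement of grid $k+1$.

Let $\rho_k$ be the largest power of 2 not exceeding $\max\{1,\,2^k/((k+1)^2\ln n)\}$. The level-$k$ sites in one cell and one dyadic $\rho_k$-cube form a *patch*. Reveal $\alpha$ from the highest level down, patch by patch, ordering patches and sites by their positions relative to $w$. Let $e^{-i_x}$ be the conditional density of $\alpha_x$ when it is revealed. Let $f_x$ be the average of $i_x$ over $w$, and let $f^k_x$ be the contribution from those $w$ for which $x$ has level $k$.

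Integrating out the sites in reverse order shows that, for every $V$,

$$\mathbb E\,e^{F(V)-i(V)}\le1,\qquad\mathbb E\,e^{i(V)}\le1.\tag10$$

We also have

$$i_x\ge-n-2\sum_{e\ni x}\zeta_e,\qquad\mathbb E\,i_x\le0,\qquad f(\Lambda)=\ln Z-\beta X(E(\Lambda)).\tag11$$

By Jensen's inequality and (10), $F(W)\le f(W)+t$ except with probability $e^{-t}$.

Take $t=n^{7/8}s$. The exceptional probabilities above can then be summed over all $e^{Cs}$ families, with total at most $e^{-Y}$. The same holds for the bound $\zeta(\Gamma)\le t$. Put $\tilde f=f+d\kappa$ and $\tilde X=X-\bar X$. Since $d|W|=|E(W)|+s/2$, Eq. (9) becomes

$$\ln\pi\le-\kappa s/2+5t+\mathcal N,\tag12$$

where, by (11), the noise has two equal expressions:

$$\begin{aligned}\mathcal N&=\tilde f(W)+\beta\tilde X(E(W))+\Pi(S)-\ln Z\\&=-\tilde f(S)-\beta\tilde X(E(\Lambda)\setminus E(W))+\Pi(S)-\mathbb E\ln Z.\end{aligned}$$

We use the first when $U=W$ and the second when $U=S$.

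As a function of $U$, the $\tilde X$ term is $C\beta$-controlled by (3). So are the last two terms taken together. Indeed, revealing the disorder on $b$ further bonds changes the conditional expectation of $\ln Z$ by a centered $C\beta\sqrt b$-Lipschitz function of that disorder, and two sets can be compared through their intersection. By (8), these terms are $O(n^{3/4}s)$.

It remains to bound $\tilde f(U)$. By translation invariance, $\mathbb Ef^k(V)=a_k|V|$ for unions $V$ of $\rho_k$-cubes. By (11), $\sum_ka_k=-d\kappa$ and $|a_k|\le Cn2^{-k}$.

By the Markov property, the sum of $i_x$ over a patch is a difference of two values of $F$ on subsets of its cell. It is thus a $C\beta2^{kd/2}$-Lipschitz function of the disorder on the bonds touching that cell. A cell has at most $C(2^k/\rho_k)^d$ patches. Hence $f^k(V)-a_k|V|$ is $\ell$-controlled on unions of $\rho_k$-cubes, with $\ell=C\beta(2^k/\rho_k)^d$. Only $C(j+\ln n)$ values of $k$ have $U^{(\rho_k)}\ne\emptyset$. So (8) gives, except with probability $e^{-Y/2}$,

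$$\sum_k\big|f^k(U^{(\rho_k)})-a_k|U^{(\rho_k)}|\big|\le Cn^{3/4}s\sum_k\big((k+1)^2\ln n\big)^d\rho_k^{-1/4}=o(n)\,s.$$

The error made in replacing $U$ by $U^{(\rho_k)}$ involves the level-$k$ sites of $U\triangle U^{(\rho_k)}$. Their number, summed over $k$ and averaged over $w$, is at most

$$Cs\sum_{k:\rho_k>1}\rho_k2^{-k}\le Cs/\ln n.$$

Treat the added and the removed sites separately. For each group, the $w$-average of the sum of $i_x$ is at most $t$, by (10) and Jensen's inequality. It is at least $-Cns/\ln n-t$, by (11) and (3). These bounds hold for all families except with probability $e^{-Y}$. Replacing $|U^{(\rho_k)}|$ by $|U|$ in the means costs at most $Cns/\ln n$.

Thus $|\mathcal N|=o(n)s$ for all families, except with probability $Ce^{-Y/2}$. Equations (12) and (4) then give $\pi\le e^{-cns}$. Summing over families proves (6).

Let $\mathcal A$ be the event that every disagreeing site lies in the small side of some present contour. It occurs whenever the origin agrees and lies in no such small side. By (4) and (6),

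$$\mathbb P(\mathcal A)\ge1-1/B-e^{-c\sqrt n}.\tag13$$

We now turn to the phases. Put $K=\beta\lambda\bar h/2$, so that $c\sqrt n\le K\le n$. Consider a bond with agreeing ends. For each real $\eta\equiv\nabla\delta_e\pmod{2\pi}$, put $\bar z=z^1_ee^{-i\eta/2}$ and $\mu=\beta\lambda\,{\rm Re}\,\bar z$. The two-replica Josephson weight is $e^{2\mu\cos(\eta/2)}$.

Call $\eta$ *allowed* if $|\bar z-\bar h|\le\bar h/100$. In that case define the even function $\Phi_e$ by $\Phi_e(0)=0$ and

$$\Phi_e''(\eta)=\tfrac12\mu\max\{\cos(\eta/2),\,0.99\}\in[0.98K,\,1.02K].$$

Independently for each such bond, declare it *regular with value* $\eta_e=\eta$ with probability

$$(1-e^{-K})\exp\big[2\mu(1-\cos(\eta/2))-\Phi_e(\eta)\big]$$

for each allowed $\eta$. These probabilities sum to less than one. Indeed, the exponent is never positive, at most one allowed value has $|\eta|<2\pi$, and the other terms are at most $e^{-K\eta^2/4}$.

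All remaining bonds, including those with a disagreeing end, are *irregular*. On them $\eta_e$ is the principal value of $\nabla\delta_e$. At fixed $\bar z$, a regular bond has joint weight proportional to $e^{-\Phi_e(\eta_e)}$ on the whole real line.

A bond with agreeing ends is a *defect of class $j\ge0$* if it is regular with $2^j\le|\eta_e|<2^{j+1}$. If it is irregular, it is a defect of class 0. The bound (6) holds for these defects too. For $j\ge3$ this follows from the bound $e^{-K\eta^2/4}$. For $j\le2$, note that if both $z^1_e$ and $z_e^2$ are within $\bar h/1000$ of $\bar h$, the bond is a defect with probability only $e^{-K}$. By (3) applied to $\sum_e|z_e-\bar h|$, one replica violates this condition on $m'$ given bonds with probability at most $e^{-c\bar h^2m'}$, and $\bar h^2\ge c\sqrt n$.

Bonds on present contours of class $j$ will also be called defects of class $j$. *Mark* the ends of all irregular bonds. Also mark all sites within distance $|{\rm curl}\,\eta|$ of each plaquette with nonzero curl. On $\mathcal A$, each marked site is within $C2^j$ of a defect of class $j$, for some $j$.

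We organize the marks by a multiscale rule of the type used in Ref. [14]. Let $\gamma$ be a large integer, fixed below in terms of $d$, and put

$$M=2(\gamma+1),\qquad r_0=n,\qquad R_k=r_k^\gamma,\qquad r_{k+1}=r_k^{\gamma+1}.$$

Let $\mathcal M_0$ be the marked set. Split $\mathcal M_k$ into components by joining points within distance $R_k$. A component covered by $M$ balls of radius $r_k$ centered in it is a *level-$k$ cluster*. Removing these clusters leaves $\mathcal M_{k+1}$. We claim that

$$\mathbb P(x\in\mathcal M_k,\ \mathcal A)\le e^{-c\sqrt nM^k}.\tag14$$

A point of $\mathcal M_k$ has, within distance $r_k/10$, $M$ points of $\mathcal M_{k-1}$ at mutual distances at least $r_{k-1}$. Iterating gives a witness consisting of $M^k$ marked sites. There are at most $\exp(dM^{k+1}\ln n)$ possible witnesses. A set of diameter below $r_i/2$ contains at most $M^i$ sites of a witness, so a set of diameter $C2^j$ contains at most $C(j+1)^2$.

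Assign a defect to each witness site. Some class $j$ and type accounts for at least $cM^k/(j+1)^2$ sites. Among them are $m\ge\max\{1,cM^k/(j+1)^4\}$ sites whose defects are $C_12^j$-separated. Apply (6). Summing over the defect positions, the $2^{M^k}$ subsets, $j$ and the witnesses gives (14).

Let $\mathcal G$ be the event that $\mathcal A$ occurs and $\mathcal M_k$ is empty for the largest $k$ with $r_k\le L/10$. For this $k$, $M^k/\ln L\to\infty$. Hence $\mathbb P(\mathcal A\setminus\mathcal G)\to0$ as $L\to\infty$. We work on $\mathcal G$.

Proceeding upward in $k$, give each level-$k$ cluster two sets of bonds.

- Its *box* consists of the bonds within distance $R_k/4$ of the cluster, together with all earlier boxes sharing a bond with them.
- Its *core* is built in the same way from $M$ cubes of radius $4Mr_k$, concentric with the covering balls.

Boxes are nested or bond-disjoint, and a level-$k$ box has diameter at most $r_{k+1}$. Each connected set of marks lies well inside one of the cubes. Discard any cluster whose box lies in a later core. The remaining cores are bond-disjoint and contain all irregular bonds and vortex plaquettes. By (14), the probability that $\mathcal G$ occurs and a given site touches a box is at most $e^{-c\sqrt n}$.

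For each remaining core $D$, of level $k$, we construct a 1-form $b_D$ supported in $D$. On each connected set of marks, ${\rm curl}\,\eta$ is a closed, compactly supported 2-form with values in $2\pi\mathbb Z$. Since $d\ge3$, the lattice Poincaré lemma writes it as the curl of a $2\pi\mathbb Z$-valued 1-form supported in the enclosing cube. Let $b'_D$ be the sum of these forms over $D$.

On each component of irregular bonds in $D$, $\eta-b'_D$ is a gradient $\nabla v_D$. Set $v_D=0$ at one site of each component and off the components, and put $b_D=b_D'+\nabla v_D$. This construction is linear in the curls and in the values of $\eta$ on irregular bonds. The marking rule bounds the curls by $CMr_k$. Hence, for $n$ large, $\|b_D\|\le r_k^{C(d)}$, where $\|\cdot\|$ is the $\ell^2$ norm.

The form $\chi=\eta-\sum_Db_D$ is closed, vanishes on irregular bonds, and has periods in $2\pi\mathbb Z$. Consider two kinds of move.

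1. Add to $\eta$ a closed form that vanishes on irregular bonds and has periods in $4\pi\mathbb Z$. Add half of it to $\nabla\phi^1$ and subtract half from $\nabla\phi^2$.
2. For one core, replace $(\eta,\phi^1,\phi^2)$ by $(\eta-2b_D,\ \phi^1-v_D,\ \phi^2+v_D)$, and exchange the replicas' labels at the ends of its irregular bonds.

The first is a translation and the second a piecewise affine involution, so both preserve the a priori measure. They preserve the marks and every $\bar z$. On each irregular bond they either do nothing or exchange the replicas, which preserves its weight.

Condition on the disorder and on the orbit under these moves. Then $\chi$ and the signs $\tau_D=\pm1$ have density proportional to

$$\exp\Big[-\sum_e\Phi_e\Big(\chi_e+\sum_D\tau_Db_{D,e}\Big)\Big].\tag15$$

On irregular bonds we have put $\Phi_e(\eta)=K\eta^2/2$, which contributes a constant.

We now remove the signs and constraints, box by box in increasing level. Restoring convexity by partial integration is a known strategy [15]. We keep the action as a sum over bond-disjoint *pieces*, each a single bond or a box already treated. Each piece has an even potential whose Hessian lies between $(1\pm\epsilon)K\|\cdot\|^2$ on its bonds. Initially $\epsilon=0.02$.

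In a level-$k$ box write $\chi=\nabla u$. Let $\theta$ be the values of $u$ at sites also touching a bond outside the box. Let $\mathcal D(\theta)$ be the Dirichlet energy of the harmonic extension. Integrate out the interior values to obtain a potential $\Psi_\tau(\theta)$, which is defined for all $\tau\in[-1,1]$. Put $\Psi=-\ln(e^{-\Psi_1}+e^{-\Psi_{-1}})$. This is even. We claim that its second derivative in any direction $\vartheta$ satisfies

$$(1-\epsilon-1/r_k)\,K\mathcal D(\vartheta)\le\Psi''\le(1+\epsilon+1/r_k)\,K\mathcal D(\vartheta).\tag16$$

Write $R=R_k$ and $\varrho=r_k^2$. Within distance $R/8$ of the cluster, the harmonic extension of $\vartheta$ has gradient at most $CR^{-d/2}\mathcal D(\vartheta)^{1/2}$, by the interior gradient estimate. Make it constant on each component of irregular bonds, and call the result $\tilde u$. This changes its gradient by at most $\varrho^CR^{-d/2}\mathcal D(\vartheta)^{1/2}$ in norm. Shifting the integration variables along $\tilde u$ gives $\Psi_\tau''\le(1+\epsilon)K\|\nabla\tilde u\|^2$, and hence the upper bound in (16) for large $\gamma$.

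By the Brascamp–Lieb theorem [16], integrating out variables preserves a quadratic lower bound on the Hessian, with the quadratic form minimized over those variables. Thus $\Psi_\tau''\ge(1-\epsilon)K\mathcal D(\vartheta)$. Mixing the two signs lowers the second derivative by at most $(\Psi_1'-\Psi_{-1}')^2/4$. We must bound this difference.

Run the Langevin dynamics for the boundary values $\theta+\vartheta$ and $\theta$ with the same noise, as in Ref. [17]. There is one variable for each component of irregular bonds and one for every other interior site. By convexity the pair has a stationary law, whose mean we denote by an overbar. Write the difference of the two fields as $\tilde u+\psi$, where $\psi$ vanishes off the interior. Its drift is given by a bilinear form $H$, an average of Hessians, which obeys the same bounds on each piece.

Center coordinates at one of the cubes of the core. Let $d_0(x)$ be the distance to the center when irregular bonds have length zero, and put $\omega=(\varrho+d_0)^{-a}$. Then $\varrho+d_0$ is comparable to $\varrho+|x|$, and $\omega$ varies by a factor $1+O(a)$ across each piece. Stationarity of $\sum\omega\psi^2$, summed over the variables, gives

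$$\overline{H(\tilde u+\psi,\ \omega\psi)}=0.$$

Hardy's inequality, $\sum_xv_x^2/(1+|x|)^2\le C\|\nabla v\|^2$ for finitely supported $v$, holds in $d\ge3$. Applied to $\sqrt\omega\,\psi$, for $a$ small, it gives

$$\sum\omega\psi^2/(\varrho+|x|)^2\le C\sum\omega|\nabla\psi|^2.$$

Since $|\nabla\omega|\le Ca\,\omega/(\varrho+|x|)$, it follows that

$$H(\psi,\omega\psi)\ge(1-\epsilon-Ca)K\sum\omega|\nabla\psi|^2.$$

Fix a small $a=a(d)$. The Schwarz inequality now yields

$$\overline{\textstyle\sum\omega|\nabla\psi|^2}\le C\sum\omega|\nabla\tilde u|^2\le CR^{-a}\mathcal D(\vartheta).$$

Summing over the $M$ cubes, the mean square norm of $\nabla(\tilde u+\psi)$ on the core is at most $CM(\varrho/R)^a\mathcal D(\vartheta)$.

Now $\partial_\tau\Psi_\tau$ is the mean of $\sum_e\Phi_e'\,b_{D,e}$, a sum over the core only. Comparing the two boundary values, and letting the size of $\vartheta$ tend to zero, we obtain

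$$(\Psi_1'-\Psi_{-1}')^2\le CK^2\|b_D\|^2M(\varrho/R)^a\,\mathcal D(\vartheta)\le K\,r_k^{C(d)-a\gamma}\,\mathcal D(\vartheta).$$

Choosing $\gamma=\gamma(d)$ large proves (16).

Replace the contents of the box by the unconstrained potential

$$\Psi(\theta)+\tfrac12K\big(\|\nabla u\|^2-\mathcal D(\theta)\big).$$

This leaves the law of the periods, and of the variables off the interior, unchanged. By (16) it is a piece with $\epsilon$ increased by $1/r_k$. Since $\sum_k1/r_k\le2/n$, we always have $\epsilon<0.1$.

At the end, $\chi$ is a closed form with an even potential whose Hessian lies between $(1\pm0.1)K\|\cdot\|^2$. Write $\chi=\nabla u+\chi_0$, with $\chi_0$ constant in each lattice direction. The periods of $\chi_0$ range over a coset of $4\pi\mathbb Z^d$ in $2\pi\mathbb Z^d$. Its effective potential is even and obeys the same Hessian bounds, so $\|\chi_0\|^2$ has mean at most $CL^{d-2}$.

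Given $\chi_0$, the Brascamp–Lieb inequality bounds the variance of $u_x-u_y$ by its Gaussian value [16]. This is at most $C/K$, since $d\ge3$. The conditional mean $\bar\chi$ satisfies $\|\bar\chi\|\le C\|\chi_0\|$. To see this, couple as above, without weights, to the problem with $\chi_0=0$, whose mean vanishes by evenness.

Fix a path $P$ from $x$ to $y$. If neither end touches a box, each $b_D(P)$ lies in $2\pi\mathbb Z$. Then $\delta_x-\delta_y\equiv\chi(P)\pmod{2\pi}$, and the law of $\chi(P)$ was not changed by our replacements. Average over the $N$ translates of $P$, and use $G_L=\mathbb E\cos(\delta_x-\delta_y)$ and $1-\cos\chi\le\chi^2/2$. We find

$$1-G_L(x,y)\le2\,\mathbb P(\mathcal G^c)+4e^{-c\sqrt n}+C/K+C|P|^2L^{-2}.$$

With (13), this proves (2).

The decay at high temperature is standard. Put $\|X_e\|=\max|X_e|$, write $e^{\beta X_e}$ as $e^{-\beta\|X_e\|}$ plus a nonnegative remainder, and call a bond open if the remainder is chosen. Phases in different open clusters can be rotated independently. Given all else, a bond is open with probability at most $2\beta\|X_e\|$, whose disorder average is at most $CB$, with $C$ an absolute constant. Summing over paths gives exponential decay when $2dCB<1$.

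Next we consider $d=2$, where the Mermin–Wagner argument applies as in Ref. [4]. Choose $v$ with $v_x-v_y=\pi$ and $\|\nabla v\|^2\le C/\ln(1+|x-y|)$. Rotating the phases by $\pm v$ reverses the sign of $\langle e^{i(\phi_x-\phi_y)}\rangle_T$. The relative entropies of the two rotated Gibbs measures sum to at most $\sum_e\zeta_e(\nabla v_e)^2$. Pinsker's inequality and an average over the disorder give the stated bound. This completes the proof of the theorem.

To conclude, a short-range model with uniformly random phases has a vortex glass phase in $d=3$, in $d=4$ and in all higher dimensions, and has no such order in $d=2$. For large $q$, the highest temperature at which it orders in $d\ge3$ is of order $(\ln q)^{-1/2}$. The dependence on dimension that Ref. [2] inferred from small samples is thus a theorem for this model. Order for $q=1$, and exponential decay at all temperatures in $d=2$, are not established here.
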